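\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sph}{\mathbb S^{n-1}}

\begin{document}
\title[The Size of the H\"older Exponent]{The Size of the H\"older Exponent for Integro-Differential Equations With Directional Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove H\"older estimates, with an explicit exponent and an absolute constant, for integro-differential equations of any order $\alpha\in(0,2)$ whose kernels are bounded below only on a variable set of density $\mu$. The estimates are uniform as $\alpha\to2$. In dimensions $n\ge3$, for small $\mu$ and for $\alpha$ outside an exponentially small neighborhood of $2$, the best exponent satisfies $\log(1/\beta^*)\asymp\mu^{-2}\log\frac{\Lambda}{\alpha(2-\alpha)\lambda\mu}$. When the set is a cone of aperture $\theta$, the factor $\mu^{-2}$ becomes $\theta^{-2}$, up to one logarithm.
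\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note determines the size of the best H\"older exponent for integro-differential equations whose kernels are bounded below only on a small set, which may change arbitrarily from point to point. Kassmann, Rang, and Schwab \cite{KRS} proved that some positive exponent exists when the set is a cone. Schwab and Silvestre \cite{SS} extended this to sets of positive density. We give an explicit exponent in both settings, and we construct solutions which show that it is essentially the best one. Earlier work is discussed in Section \ref{sec:background}, and notation is gathered in Section \ref{sec:notation}.

Let $n\ge2$, $\alpha\in(0,2)$, and $0<\lambda\le\Lambda$. The linear operators under consideration are
\[
L_Ku(x)=\int_{\R^n}\delta^2_hu(x)K(h)\,dh,\qquad \delta_h^2u(x)=u(x+h)+u(x-h)-2u(x),
\]
and the model kernel is $K_0(h)=(2-\alpha)|h|^{-n-\alpha}$. Given $\delta\in(0,1)$, the class $\A_{sec}$ of \cite{KRS} consists of the even kernels such that, for some $\xi\in\Sph$,
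\[
\lambda\one_{V_\xi}K_0\le K\le\Lambda K_0,\qquad V_\xi=\{h:|h\cdot\xi|\ge\delta|h|\}.
\]
We call $\theta=\sqrt{1-\delta^2}$ the aperture. Given $\mu\in(0,1]$, the class $\A_\mu$ consists of the even kernels $K\ge0$ such that, on every ring $R=B_r\setminus B_{r/2}$,
\[
\int_RK\le\Lambda\int_RK_0\qquad\text{and}\qquad|R\cap\{K\ge\lambda K_0\}|\ge\mu|R|.
\]
Up to dimensional factors in $\lambda$ and $\Lambda$, these are the even kernels of \cite{SS}. When we discuss $\A_{sec}$, we set $\mu=|V_\xi\cap B_1|/|B_1|\asymp\theta^{n-1}$, so that $\A_{sec}\subset\A_\mu$.

For either class $\A$, put $M^-u=\inf_{K\in\A}L_Ku$ and $M^+u=\sup_{K\in\A}L_Ku$. Linear equations with measurable coefficients and fully nonlinear equations both lead to
\begin{equation}\label{eq:main}
M^-u\le C'\quad\text{and}\quad M^+u\ge-C'\qquad\text{in }B_1.
\end{equation}
Our results are expressed through the quantities
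\[
\kappa=\frac{8\Lambda}{\alpha\lambda\mu},\qquad\ell=\log\frac{\kappa}{2-\alpha},\qquad\ell_a=\min\{\ell,\kappa^a\}.
\]

\begin{thm}[H\"older Regularity]\label{thm:holder}
There is $C_0\geq 1$, depending only on $n$, with the following property. Let $\alpha\in(0,2)$ and
\[
\beta=\exp(-C_0N\ell_{C_0}),\qquad
N=\begin{cases}\mu^{-2}&\text{if }\A=\A_\mu,\\
\theta^{-2}\log(2/\theta)&\text{if }\A=\A_{sec},\ n\ge3,\\
1&\text{if }\A=\A_{sec},\ n=2.\end{cases}
\]
If $u$ is bounded in $\R^n$, continuous in $B_1$, and satisfies \eqref{eq:main} in the viscosity sense, then
\[
[u]_{C^\beta(B_{1/2})}\le4\Big(\sup_{\R^n}|u|+\frac{\alpha}{\Lambda}C'\Big).
\]
\end{thm}

\begin{thm}[Optimality]\label{thm:example}
Let $n\ge3$. There are $c_0,\mu_0>0$, depending only on $n$, such that for all $\mu\le\mu_0$, $\alpha\in(0,2)$, and $\lambda\le\Lambda$ the following holds. For some $\beta\in(0,\alpha/2)$ with
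\[
\beta\le\begin{cases}\exp(-c_0\mu^{-2}\ell_{1/3})&\text{if }\A=\A_\mu,\\
\exp(-c_0\theta^{-2}\ell_{1/3})&\text{if }\A=\A_{sec},\end{cases}
\]
there is a continuous viscosity solution of $M^-u\le0\le M^+u$ in $\R^n$ such that
\[
|u(x)|\le2|x|^\beta\quad\text{for all }x,\qquad u(se_1)\ge\tfrac12s^\beta\quad\text{for all }s>0.
\]
\end{thm}

The bounded function $u\one_{B_2}$ then satisfies \eqref{eq:main} for some $C'$, and it is no better than $C^\beta$ at the origin. Let $\beta^*(\A)$ be the supremum of those $\beta\le1$ for which all bounded solutions of \eqref{eq:main} lie in $C^\beta(B_{1/2})$. Since $\ell\le4\ell_{1/3}$ whenever $2-\alpha\ge\exp(-\kappa^{1/3})$, the two theorems combine as follows.

\begin{cor}\label{cor:sharp}
Let $n\ge3$, $\mu\le\mu_0$, and $2-\alpha\ge\exp(-\kappa^{1/3})$. Put $\varepsilon=\alpha(2-\alpha)\mu\lambda/(8\Lambda)$. With constants depending only on $n$,
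\[
\varepsilon^{C\mu^{-2}}\le\beta^*(\A_\mu)\le\varepsilon^{c\mu^{-2}},\qquad
\varepsilon^{C\theta^{-2}\log(2/\theta)}\le\beta^*(\A_{sec})\le\varepsilon^{c\theta^{-2}}.
\]
\end{cor}

\begin{rem}
For $\alpha\in(\alpha_0,2)$, the number $\kappa$ is bounded independently of $\alpha$. Hence Theorem \ref{thm:holder} contains \cite[Theorem 1.1]{KRS}, including its uniformity as $\alpha\to2$. No lower bound on the order is needed here. For fixed $\alpha$ and $\mu$, the exponent is bounded below by a power of $\lambda/\Lambda$.
\end{rem}

\begin{rem}
The condition on $\alpha$ in Corollary \ref{cor:sharp} always holds for $\alpha\le3/2$. As $\alpha\to0$, the best exponent for narrow cones is therefore at most $\alpha^{c/\theta^2}$, and so it is not proportional to the order. The dependence on $\theta$ is at worst polynomial in the plane, whereas it is exponential for $n\ge3$.
\end{rem}

\begin{rem}
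For $\A_\mu$, Corollary \ref{cor:sharp} determines $\log\beta^*$ up to a dimensional factor, simultaneously in $\alpha$, $\lambda/\Lambda$, and $\mu$. Two gaps remain when $n\ge3$ and $\mu\le\mu_0$. For $\A_{sec}$, we have not been able to remove the factor $\log(2/\theta)$. When $2-\alpha<\exp(-\kappa^{1/3})$, where the equation is essentially of second order, our two bounds involve different powers of $\kappa$.
\end{rem}

Section \ref{sec:background} reviews related results. Section \ref{sec:prelim} turns the equation into a geometric property of level sets. Section \ref{sec:ABP} contains the main new estimate, a substitute for the Aleksandrov-Bakelman-Pucci estimate with the sharp dependence on $\mu$. Section \ref{sec:two} treats orders near $2$, and Section \ref{sec:holder} completes the proof of Theorem \ref{thm:holder}. Theorem \ref{thm:example} is proved in Section \ref{sec:example}.

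\section{Background}\label{sec:background}

We concentrate on equations in non-divergence form with no regularity in $x$. For kernels comparable to $K_0$, H\"older estimates were found by Bass and Levin \cite{BL} with probabilistic methods and by Silvestre \cite{S} with analytic ones. Caffarelli and Silvestre \cite{CS} made them uniform as $\alpha\to2$. At the other end of the range, Kassmann and Mimica \cite{KM2} treat kernels comparable to a radial profile, including profiles of order zero.

Lower bounds on cones appear in \cite{BCF,KM1,KRS}. The most general extension of \cite{KRS} in the literature known to us is \cite{SS}. That paper also covers parabolic equations and kernels which are not even, and we do not consider these. A recent variant for integrable kernels is \cite{KSS}. In \cite{KRS,SS} the exponent is an unspecified function of $n,\lambda,\Lambda,\mu$, and a lower bound for $\alpha$. We know of no earlier explicit lower bound on $\beta^*$ for these classes, nor of an upper bound which reflects $\mu$ or $\theta$.

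More is known for second order equations. Safonov \cite{Saf} showed that in three dimensions the Krylov-Safonov exponent can be arbitrarily small. Mooney \cite{M} proved a weak Harnack inequality whose integrability exponent is polynomial in the ellipticity ratio. In divergence form, Guerra \cite{G} showed that the H\"older exponent can be exponentially small when $n\ge3$, in contrast with the plane.

Several of our tools are borrowed. Lemma \ref{lem:jump} is the bump function argument of \cite{S}. The plan of gaining a little new measure at every level is inspired by \cite{M}. Section \ref{sec:two} is a quantitative form of arguments in \cite{CS,SS}, based on the contact point method of \cite{Cab,Sav}. The covering and the iteration in Section \ref{sec:holder} are of the standard kind, and the device of sorting cones by finitely many reference directions is used in \cite{BKS}. The main new ingredients are the double counting in Theorem \ref{thm:gain} and the construction in Section \ref{sec:example}.

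\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
Constants $C,c,C_1,c_1,\dots$ are positive and depend only on $n$. A set $S$ is symmetric if $S=-S$. For $K\in\A$, the set $G_K=\{K\ge\lambda K_0\}$ is symmetric, and $|G_K\cap B_r|\ge\mu|B_r|$. Both classes are invariant under orthogonal maps and under the scaling of order $\alpha$. Summation over dyadic rings gives
\begin{equation}\label{eq:upper}
\int_{\R^n}\min\{|h|^2/r^2,1\}K(h)\,dh\le C\frac\Lambda\alpha r^{-\alpha}.
\end{equation}
We also record that
\begin{equation}\label{eq:kappa}
\kappa\ge\frac{4\Lambda}{\lambda\mu},\qquad\kappa\ge\frac8\alpha,\qquad e^\ell\ge\frac8\mu,\qquad\ell_a\ge\frac13\log\kappa\quad(a\ge1/3),
\end{equation}
and that
\begin{equation}\label{eq:cone}
\overline{B_{\theta|s|}(s\xi)}\subset V_\xi\qquad\text{for all }s\neq0.
\end{equation}

\subsection{Definitions}
Viscosity inequalities are understood as in \cite{CS}. Thus $M^-w\le\gamma$ in an open set means the following. Whenever a $C^2$ function $\varphi$ touches $w$ from below at a point $x$ of the set, in a small ball $B_\rho(x)$, the function $\Phi$ which equals $\varphi$ in $B_\rho(x)$ and $w$ elsewhere satisfies $M^-\Phi(x)\le\gamma$. The definition for $M^+$ is analogous. Both make sense for functions which grow like $|x|^\beta$ with $\beta<\alpha$.

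A bounded Borel function $w\ge0$ on $\R^n$ is called \emph{admissible} if it is continuous in $B_{10}$ and $M^-w\le\Lambda/\alpha$ in $B_9$. Given such a $w$ and a number $T>1$, we write
\[
F_m=\{w\le T^m\},\qquad d_m(z)=\operatorname{dist}(z,F_m),\qquad m=0,1,2,\dots
\]

\subsection{The Effect of One Jump}
Let $w$ be admissible. Suppose $\varphi\le w$ is bounded, is $C^2$ near $x\in B_9$, and satisfies $\varphi(x)=w(x)$. By the definition, for every $\rho>0$ there is $K\in\A$ with
\begin{equation}\label{eq:touch}
L_K\varphi(x)+2\int_{|h|\ge\rho}(w-\varphi)(x+h)K(h)\,dh\le\frac{2\Lambda}\alpha.
\end{equation}

We fix $\sigma=(\mu/2)^A$, where $A=A(n)$ is large. Finitely many times below we will need $\sigma\le c\mu^C$, or $\sigma\le c\theta^C$ in the case of $\A_{sec}$. We choose $A$ so that all of these inequalities hold.

\begin{lem}\label{lem:jump}
Let $T=e^{C_1\ell}$ with $C_1$ large, and let $w$ be admissible. If $x\in F_m\cap\overline{B_6}$ and $0<r\le3$, then there are $x'\in B_{\sigma r}(x)$ and $K\in\A$ such that
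\begin{equation}\label{eq:jump}
|\{h\in G_K\cap B_r:x'+h\notin F_{m+1}\}|\le2\sigma^n|B_r|.
\end{equation}
In particular, there is a symmetric set $S\subset B_r$ with $|S|\ge\frac\mu2|B_r|$ and $x'+S\subset F_{m+1}$.
\end{lem}

\begin{proof}
Let $\rho=\sigma r\le1$, and fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1=\eta(0)$. The function $w-2T^m\eta((\cdot-x)/\rho)$ has a negative minimum $-\tau$, attained at some $x'\in B_\rho(x)$. Apply \eqref{eq:touch} at $x'$ with $\varphi=2T^m\eta((\cdot-x)/\rho)-\tau\le2T^m$. By \eqref{eq:upper},
\[
\int_{|h|\ge\rho}w(x'+h)K(h)\,dh\le CT^m\frac\Lambda\alpha\rho^{-\alpha}.
\]
On $G_K\cap B_r$ we have $K\ge\lambda(2-\alpha)r^{-n-\alpha}$. Hence the part of the set in \eqref{eq:jump} outside $B_\rho$ has measure at most $Ce^\ell\sigma^{-2}T^{-1}|B_r|$. By \eqref{eq:kappa}, this is at most $\sigma^n|B_r|$ if $C_1$ is large. For the last assertion, take $S=\{h\in G_K\cap B_r:x'\pm h\in F_{m+1}\}$.
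\end{proof}

\subsection{Three Geometric Facts}
The sets $R_z$ below are the regions of Macbeath \cite{Mac}.

\begin{lem}\label{lem:convex}\leavevmode
\begin{enumerate}
\item[(i)] Let $S\subset B_r$ be symmetric with $|S|\ge\frac\mu4|B_r|$, and let $e\in\Sph$. Then $h\cdot e\ge c_1\mu r$ for some $h\in S$, and $\int_S(h\cdot e)^2dh\ge c\mu^3r^{n+2}$.
\item[(ii)] If $X,X'$ are bounded measurable sets and $|h\cdot v|\le t$ for all $h\in X$, $v\in X'$, then $|X||X'|\le Ct^n$.
\item[(iii)] Let $\Sigma$ be bounded and convex, and put $R_z=\{v:z\pm v\in\Sigma\}$. For every $a>0$,
\[
|\{z\in\Sigma:|R_z|\le a\}|\le C|\Sigma|^{1-1/n}a^{1/n}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the slab $\{|h\cdot e|<c_1\mu r\}$ contains at most half of $S$ if $c_1<1$ is small.

In (ii) and (iii) we may assume $|X|>0$ and $|\Sigma|>0$. By John's theorem, a bounded convex set of volume $V>0$ contains an ellipsoid of volume at least $n^{-n}V$, which is centered at $0$ if the set is symmetric. For (ii), take such an ellipsoid $\mathcal E$ in the convex hull of $X\cup(-X)$. Then $X'/t$ lies in the polar of $\mathcal E$, whose volume is $|B_1|^2/|\mathcal E|$.

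For (iii), take such an ellipsoid $z_*+\mathcal E\subset\Sigma$, with center $z_*$. Put $s=2n(a/|\Sigma|)^{1/n}$. We may assume $s<1$. If $z\in(1-s)\Sigma+sz_*$, then $s\mathcal E\subset R_z$, and so $|R_z|>a$. The rest of $\Sigma$ has measure at most $ns|\Sigma|$.
\end{proof}

\section{A Sharp Substitute for the Aleksandrov-Bakelman-Pucci Estimate}\label{sec:ABP}

Throughout this section $w$ is admissible and $T$ is as in Lemma \ref{lem:jump}. We first show that the holes of $F_m$ shrink at a definite rate.

\begin{lem}\label{lem:shrink}
If $z\in B_3$ and $d_m(z)\le3$, then $d_{m+1}(z)\le(1-c\mu^2)d_m(z)$. If $\A=\A_{sec}$, then moreover $d_{m+1}(z)\le(1-c\theta^2)d_m(z)$.
\end{lem}

\begin{proof}
Let $d=d_m(z)>0$, and let $x\in F_m$ be a nearest point to $z$. Apply Lemma \ref{lem:jump} with $r=c_1\mu d$. By Lemma \ref{lem:convex}(i), there is $h\in S$ with $h\cdot(z-x)\ge c_1\mu rd=r^2$. Then $|x+h-z|^2\le d^2-r^2$. Since $x'+h\in F_{m+1}$ and $|x'-x|\le\sigma d$, the first claim follows.

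For $\A_{sec}$, use $r=d$ instead, and let $V_\xi\subset G_K\cup\{0\}$. Write $z-x'=De$ with $|e|=1$ and $|D-d|\le\sigma d$. Choose the sign of $\xi$ so that $\xi\cdot e\ge0$, and put $s=\theta d/32$. By \eqref{eq:cone}, the ball $B_{s\theta/4}(s\xi+\frac12s\theta e)$ lies in $V_\xi\cap B_{2s}$. By \eqref{eq:jump}, it contains some $h$ with $x'+h\in F_{m+1}$. As $h\cdot e\ge s\theta/4$,
\[
|x'+h-z|^2\le D^2-\tfrac12Ds\theta+4s^2\le d^2\big(1+C\sigma-\tfrac3{256}\theta^2\big).\qedhere
\]
\end{proof}

Thus $C\mu^{-2}$ steps reach the middle of a hole, and one further step fills a fraction $c\mu$ of it. This alone would give Theorem \ref{thm:holder} with $N=\mu^{-3}$. The next result says that the same fraction is already filled after $C\mu^{-1}$ steps.

\begin{thm}\label{thm:gain}
There is an integer $J\le C/\mu$ such that, whenever $z_0\in B_2$ and $0<d=d_m(z_0)\le1$,
\[
|(F_{m+J+1}\setminus F_m)\cap B_{2d}(z_0)|\ge c\mu d^n.
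\]
\end{thm}

\begin{proof}
We use only the conclusions of Lemmas \ref{lem:jump} and \ref{lem:shrink}. After translating, dilating, and relabeling, we may therefore assume $z_0=0$, $d=1$, and $m=0$. Let $J$ be the least even integer above $C_2/\mu$, with $C_2$ large. If $F_J$ meets $B_{1/2}$, then Lemma \ref{lem:jump} with $r=1/4$ gives $|F_{J+1}\cap B_1|\ge c\mu$, and we are done. So we assume $F_J\cap B_{1/2}=\emptyset$.

\emph{Step 1: the scales.} Let $\Omega=B_{1/4}$. For $z\in\Omega$ put
\[
g_j(z)=d_j(z)^2,\qquad\tau_j(z)=g_j(z)-g_{j+2}(z).
\]
Then $1/16\le g_j\le25/16$ for $j\le J$. By Lemma \ref{lem:shrink}, $c\mu^2\le\tau_j\le2$ for $j\le J-2$. For $j\in\{2,4,\dots,J-2\}$ and $t\in2^{\mathbb Z}$, define
\[
Z_{j,t}=\{z\in\Omega:\tau_j(z)\le t\le4\tau_{j-2}(z)\}.
\]
This set is empty unless $c\mu^2\le t\le8$, and we consider only such $t$. For fixed $z$ and $j$, there are at least $1+\log_2(\tau_{j-2}(z)/\tau_j(z))$ values of $t$ with $z\in Z_{j,t}$. The logarithms telescope, and hence
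\begin{equation}\label{eq:count}
\sum_j\sum_t|Z_{j,t}|\ge\Big(\frac J2-1-\log_2\frac{C}{\mu^2}\Big)|\Omega|\ge\frac J4|\Omega|.
\end{equation}
We will prove that, for each $j$,
\begin{equation}\label{eq:goal}
|(F_{j+1}\setminus F_{j-2})\cap B_2|\ge c\mu^2\sum_t|Z_{j,t}|.
\end{equation}
A point belongs to at most two of the sets on the left. Thus \eqref{eq:count} and \eqref{eq:goal} give $|(F_J\setminus F_0)\cap B_2|\ge c\mu^2J\ge c\mu$, as required.

\emph{Step 2: each $z$ produces many new points.} Suppose $x\in F_i\cap B_2$, and apply Lemma \ref{lem:jump} with $r=\sqrt t/4$. Since $\sigma$ is much smaller than $t$, we obtain a point $x'$ and a symmetric set $S$ with $|S|\ge c\mu t^{n/2}$, $x'+S\subset F_{i+1}$, and
\begin{equation}\label{eq:star}
|x'+h-z|^2\le|x-z|^2+\frac t8-2h\cdot(z-x')\qquad(h\in S,\ z\in\Omega).
\end{equation}
Fix $j$. For $z\in Z_{j,t}$, let
\[
Y(z,t)=\{y\in F_{j+1}:|y-z|^2\le g_j(z)+t/8\}.
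\]
This compact set lies in $B_2\setminus B_{1/2}$. It is disjoint from $F_{j-2}$, because $g_j(z)+t/8<g_{j-2}(z)$. Apply \eqref{eq:star} at a point $x\in F_j$ nearest to $z$, and keep the half of $S$ on which $h\cdot(z-x')\ge0$. This gives
\begin{equation}\label{eq:Ylarge}
|Y(z,t)|\ge c\mu t^{n/2}.
\end{equation}

Next, define
\[
D_y(z)=|y-z|^2-g_{j+2}(z),\qquad E(y)=\inf_{z\in\Omega}D_y(z).
\]
The function $D_y$ is convex, being a supremum of affine functions, and $E$ is continuous. We have $D_y\ge0$ for $y\in F_{j+1}$, and
\begin{equation}\label{eq:D}
0\le E(y)\le D_y(z)\le\tau_j(z)+t/8\le2t\qquad\text{for }y\in Y(z,t).
\end{equation}
We keep only the half of $Y(z,t)$ on which $E$ is largest:
\[
Y'(z,t)=\Big\{y\in Y(z,t):|\{y_1\in Y(z,t):E(y_1)\le E(y)\}|\ge\tfrac12|Y(z,t)|\Big\}.
\]
Then $|Y'(z,t)|\ge\frac12|Y(z,t)|$, and the relation $y\in Y'(z,t)$ is Borel in $(y,z)$.

\emph{Step 3: each new point comes from few $z$.} Fix $y\in F_{j+1}\cap B_2$ and $t$. We claim that
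\begin{equation}\label{eq:few}
|\{z\in Z_{j,t}:y\in Y'(z,t)\}|\le C\,\frac{t^{n/2}}\mu\Big(\frac{E(y)}t\Big)^{1/n}.
\end{equation}
By \eqref{eq:D}, the set on the left is contained in the convex set $\Sigma=\{z\in\Omega:D_y(z)\le2t\}$.

Apply \eqref{eq:star} at $x=y$, with $i=j+1$. Its left side is then at least $g_{j+2}(z)$. Using both $h$ and $-h$, we find $|h\cdot(z-x')|\le2t$ for all $h\in S$ and $z\in\Sigma$. Lemma \ref{lem:convex}(ii) yields
\begin{equation}\label{eq:Sigma}
|\Sigma|\le Ct^{n/2}/\mu.
\end{equation}

Now let $z$ belong to the set in \eqref{eq:few}. Write $Y=Y(z,t)$ and $Y_0=Y\cap\{E\le E(y)\}$, so that $|Y_0|\ge c\mu t^{n/2}$. For $|\omega|=1$, $s\ge1/2$, and $z'\in\Omega$, we have $\partial_s|s\omega-z'|^2\ge1/2$. Hence, outside $B_{1/2}$, the function $E$ increases at rate at least $1/2$ along each ray from the origin. It follows that $Y_0$ meets each ray in a set of diameter at most $2E(y)$. Consequently $E(y)>0$, and the directions of the rays which meet $Y_0$ have surface measure at least $c|Y_0|/E(y)$. On each such ray, $Y+B_t$ contains a segment of length $t$ outside $B_{1/2}$. Therefore
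\begin{equation}\label{eq:thick}
|Y+B_t|\ge c\mu t^{n/2}\frac t{E(y)}.
\end{equation}

For $y_1\in Y$, the function $D_y-D_{y_1}$ is affine, with gradient $2(y_1-y)$. It is at most $2t$ on $\Sigma$, and it is at least $-2t$ at $z$. Thus $|(y_1-y)\cdot v|\le2t$ for every $v$ in $R_z=\{v:z\pm v\in\Sigma\}$. Since $|v|\le1$, we get $|h\cdot v|\le3t$ for all $h\in Y-y+B_t$ and $v\in R_z$. By Lemma \ref{lem:convex}(ii) and \eqref{eq:thick},
\[
|R_z|\le C\,\frac{t^{n/2}}\mu\,\frac{E(y)}t.
\]
Lemma \ref{lem:convex}(iii) and \eqref{eq:Sigma} now give \eqref{eq:few}.

\emph{Step 4: double counting.} By \eqref{eq:D}, the set in \eqref{eq:few} is empty unless $t\ge E(y)/2$. We combine \eqref{eq:Ylarge}, Fubini's theorem, and \eqref{eq:few}:
\[
c\mu\sum_t|Z_{j,t}|\le\sum_tt^{-n/2}\int_{Z_{j,t}}|Y'(z,t)|\,dz
\le\frac C\mu\int_{(F_{j+1}\setminus F_{j-2})\cap B_2}\ \sum_{t\ge E(y)/2}\Big(\frac{E(y)}t\Big)^{1/n}dy.
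\]
The inner sum is geometric, and so it is bounded by $C$. This proves \eqref{eq:goal}.
\end{proof}

\section{Orders Close to Two}\label{sec:two}

The constant $T$ of Lemma \ref{lem:jump} is unbounded as $\alpha\to2$. Here we prove cruder estimates which avoid this defect. In this section $\alpha\ge1$, $w$ is admissible, and the sets $F_m$ are formed with
\[
T=e^{10p},\qquad p=C_3\kappa^3,
\]
where $C_3$ is large.

\begin{lem}\label{lem:bump}
If $z\in B_2$ and $d_m(z)\le3$, then $d_{m+1}(z)\le d_m(z)/2$.
\end{lem}

\begin{proof}
The function $\varphi_0(y)=e^{-p|y|^2}$ satisfies
\[
\frac{\delta^2_h\varphi_0(y)}{\varphi_0(y)}=2e^{-p|h|^2}\cosh(2p\,y\cdot h)-2\ge p^2(y\cdot h)^2\one_{\{p|h|^2\le1\}}-2\min\{p|h|^2,1\}.
\]
Apply Lemma \ref{lem:convex}(i) to $G_K$ in each dyadic ring of $B_{p^{-1/2}}$. Use also \eqref{eq:upper} and $(2-\alpha)\sum_{j\ge0}2^{-j(2-\alpha)}\ge1$. For $1\le|y|\le3$ this gives
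\[
M^-\varphi_0(y)\ge\varphi_0(y)p^{\alpha/2}(c\lambda\mu^3p-C\Lambda)\ge\Lambda e^{-9p}.
\]

Suppose the lemma fails. Rescale so that $z=0$ and $d_m(z)=2$. Then $M^-w\le3\Lambda$ in $B_3$, and $w>T^{m+1}$ on $\overline{B_1}$. Put $\varphi=T^{m+1}(\varphi_0-e^{-9p})$. A negative minimum of $w-\varphi$ would be attained in $B_3\setminus\overline{B_1}$. This is impossible, since $M^-\varphi>3\Lambda$ there. Hence $w\ge\varphi>T^m$ on $\partial B_2$, which contradicts $d_m(0)=2$.
\end{proof}

\begin{lem}\label{lem:measure}
If $x\in F_m\cap B_3$ and $0<d\le1$, then $|F_{m+1}\cap B_d(x)|\ge\kappa^{-C}d^n$.
\end{lem}

\begin{proof}
Rescale and divide by $T^m$, so that $x=0$, $d=1$, $w(0)\le1$, and $M^-w\le\Lambda/\alpha$ in $B_1$. For $z\in B_{1/8}$, put $q_z(y)=64\min\{|y-z|^2,1\}$. The minimum $a_z\le2$ of $w+q_z$ is attained at a point $x_z\in B_{1/4}(z)$. There $\varphi_z=a_z-q_z$ touches $w$ from below.

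Choose $k$ with $(2-\alpha)\sum_{j=3}^k2^{-j(2-\alpha)}\ge1/16$, and apply \eqref{eq:touch} with $\rho=2^{-k-1}$. For one of the radii $r=r_z\in\{2^{-3},\dots,2^{-k}\}$ we obtain
\[
\int_{B_r\setminus B_{r/2}}(w-\varphi_z)(x_z+h)K(h)\,dh\le C\Lambda(2-\alpha)r^{2-\alpha}.
\]
By Chebyshev's inequality, there is a symmetric set $S_z\subset B_{r_z}$ with $|S_z|\ge\frac\mu4|B_{r_z}|$ such that $w-\varphi_z\le C\kappa r_z^2$ on $x_z+S_z$. In particular, $w\le T$ on $x_z+S_z\subset B_{1/2}$.

Suppose $|x_{z'}-x_z|\le c_1\mu r_z/2$. In $B_{1/2}$, the function $\varphi_{z'}-\varphi_z$ is affine with gradient $128(z'-z)$. It is nonnegative at $x_{z'}$ and at most $C\kappa r_z^2$ on $x_z+S_z$. Lemma \ref{lem:convex}(i) therefore gives $|z'-z|\le C\kappa r_z/\mu$.

By Vitali's lemma, there are disjoint balls $B_{c_1\mu r_{z_i}/10}(x_{z_i})$ whose fivefold enlargements contain every $x_z$. The balls $B_{C\kappa r_{z_i}/\mu}(z_i)$ then cover $B_{1/8}$. Hence
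\[
\Big|\bigcup_zB_{r_z}(x_z)\Big|\ge c\mu^n\sum_ir_{z_i}^n\ge c\mu^{2n}\kappa^{-n}.
\]
A second use of Vitali's lemma, now for the balls $B_{r_z}(x_z)$, shows that $|\{w\le T\}\cap B_1|\ge c\mu^{2n+1}\kappa^{-n}\ge\kappa^{-C}$.
\end{proof}

\section{Point to Measure Estimates and H\"older Regularity}\label{sec:holder}

We begin with a covering lemma, which applies to either choice of $T$.

\begin{lem}\label{lem:cover}
Let $w$ be admissible and $F_0\cap B_1\ne\emptyset$. Suppose there are integers $N_1,N_2\ge1$ and $\gamma\in(0,1]$ such that, for all $m$ and all $z\in B_2$,
\begin{enumerate}
\item[(a)] $d_{m+N_1}(z)\le d_m(z)/2$;
\item[(b)] if $0<d=d_m(z)\le1$, then $|(F_{m+N_2}\setminus F_m)\cap B_{2d}(z)|\ge\gamma d^n$.
\end{enumerate}
Then $|B_1\setminus F_m|\le Cs$ whenever $0<s\le1/2$ and $m\ge C(N_1+N_2/\gamma)\log(1/s)$.
\end{lem}

\begin{proof}
Since $d_0\le3$ in $B_2$, (a) gives $d_m\le s$ in $B_2$ for $m\ge CN_1\log(1/s)$. Consider such an $m$, and put
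\[
\zeta(z)=(2-|z|)^+,\qquad a_m=\int_{B_2\setminus F_m}\zeta,\qquad Z=\{\zeta\ge20s\}\setminus F_m.
\]
Choose disjoint balls $B_{2d_m(z_i)}(z_i)$, with $z_i\in Z$, whose fivefold enlargements cover $Z$. On each enlarged ball, $\zeta$ varies by at most a factor of $3$. So (b) gives
\[
a_m-a_{m+N_2}\ge c\gamma\int_Z\zeta\ge c\gamma(a_m-Cs).
\]
After $C\gamma^{-1}\log(1/s)$ repetitions, we have $a_m\le Cs$. Finally, $\zeta\ge1$ in $B_1$.
\end{proof}

\begin{prop}\label{prop:meet}
Let $N$ be as in Theorem \ref{thm:holder}. There is $H\ge2$ with $\log H\le CN\ell_C$ and the following property. If $w_1,w_2$ are admissible, and each is at most $1$ at some point of $B_{1/H}$, then there is a point of $B_9$ at which both are at most $H$.
\end{prop}

\begin{proof}
In Cases 1--3 we use $T=e^{C_1\ell}$ and obtain $\log H\le CN\ell$. In Case 4 we obtain $\log H\le\kappa^C$ for $\alpha\ge1$. This suffices, since $\ell\le\kappa$ for $\alpha<1$. Except in Case 3, we consider one admissible $w$ with $F_0\cap B_1\neq\emptyset$ and prove
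\begin{equation}\label{eq:half}
|B_1\setminus F_m|<\tfrac12|B_1|
\end{equation}
for a suitable $m$. The conclusion then holds with $H=T^m$.

\emph{Case 1: $\A=\A_\mu$.} By Lemma \ref{lem:shrink} and Theorem \ref{thm:gain}, Lemma \ref{lem:cover} applies with $N_1\le C\mu^{-2}$, $N_2\le C\mu^{-1}$, and $\gamma=c\mu$. Thus \eqref{eq:half} holds for some $m\le C\mu^{-2}$.

\emph{Case 2: $\A=\A_{sec}$, $n\geq3$.} Let $s=c\theta^n$ with $c$ small. By Lemma \ref{lem:shrink}, we have $d_{m-1}\le s$ in $B_1$ for some $m\le C\theta^{-2}\log(2/\theta)$. Take an $s$-net of $B_1$ with at most $Cs^{-n}$ points. Near each of them choose a point of $F_{m-1}$, and apply Lemma \ref{lem:jump} there with $r=3$. We obtain cones $x_i'+V_{\xi_i}$ such that every point of $B_1$ lies within $3s$ of some $x_i'$. Their union $\mathcal V$ satisfies
\[
|(\mathcal V\cap B_1)\setminus F_m|\le Cs^{-n}\sigma^n\le\tfrac18|B_1|.
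\]

Take a $(\theta/2)$-net $\{\omega_k\}$ of $\Sph$ with at most $C\theta^{1-n}$ points. Let $X_k$ be the set of $y\in B_1\setminus\mathcal V$ for which some $i$ satisfies $|y-x_i'|\le3s$ and $|\xi_i-\omega_k|\le\theta/2$. For such $y$ and $i$, and for $|\tau|\ge6s/\theta$,
\[
|y+\tau\omega_k-x_i'-\tau\xi_i|\le\theta|\tau|.
\]
So $y+\tau\omega_k\in\mathcal V$, by \eqref{eq:cone}. Thus $X_k$ meets each line parallel to $\omega_k$ in a set of diameter at most $6s/\theta$, and $|X_k|\le Cs/\theta$. The sets $X_k$ cover $B_1\setminus\mathcal V$. Hence $|B_1\setminus\mathcal V|\le C\theta^{-n}s\le|B_1|/8$, and \eqref{eq:half} follows.

\emph{Case 3: $\A=\A_{sec}$, $n=2$.} Let $H=\max\{T,2C_4/\theta\}$ with $C_4$ large, so that $\log H\le C\ell$. Suppose $w_i(x_i)\le1$ with $x_i\in B_{1/H}$. We may assume $D=|x_1-x_2|>0$. Apply Lemma \ref{lem:jump} to each $w_i$ with $r=C_4D/\theta\le1$. This gives cones $x_i'+V_{\xi_i}$ with $D/2\le|x_1'-x_2'|\le2D$.

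Choose unit vectors $\omega_i$ with $|\omega_i-\xi_i|\le\theta/2$, in such a way that the lines spanned by $\omega_1$, $\omega_2$, and $x_1'-x_2'$ make pairwise angles at least $c\theta$. By the law of sines, the lines $x_i'+\R\omega_i$ meet at a point $y$ with $c\theta D\le|y-x_i'|\le CD/\theta\le r/2$. By \eqref{eq:cone}, both sets $x_i'+(V_{\xi_i}\cap B_r)$ contain $B_{c\theta^2D}(y)$. The two exceptional sets in \eqref{eq:jump} are too small to cover this ball. It therefore contains a point at which $w_1,w_2\le T$.

\emph{Case 4: either class, $\alpha\ge1$.} Use the value of $T$ from Section \ref{sec:two}. Lemma \ref{lem:bump} gives hypothesis (a) of Lemma \ref{lem:cover} with $N_1=1$. For (b), it provides a point $x\in F_{m+1}$ with $B_{d/2}(x)\subset B_d(z)$. Lemma \ref{lem:measure}, applied in $B_{d/2}(x)$, then gives (b) with $N_2=2$ and $\gamma=\kappa^{-C}$. So \eqref{eq:half} holds for some $m\le\kappa^C$.
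\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Let $H$ be given by Proposition \ref{prop:meet}. We prove the estimate with $\beta=c\alpha H^{-2}$, where $c$ is small. By \eqref{eq:kappa}, this implies the theorem. We may assume $\sup|u|+\alpha C'/\Lambda\le1$.

Fix $x_0\in B_{1/2}$, and put $b=10H$ and $r_j=(4H)^{-1/\alpha}b^{-j}$ for $j\in\mathbb Z$. Note that $r_0<1/2$. We construct nested closed intervals $I_j\supset u(B_{r_j}(x_0))$ of length $2b^{-j\beta}$. For $j\le0$, we center them at $0$.

Suppose they have been constructed up to an index $j\ge0$. Set
\[
v_1(y)=b^{j\beta}\big(u(x_0+r_jy/10)-\min I_j\big),\qquad v_2=2-v_1.
\]
In $B_{10}$ we have $0\le v_i\le2$ and $M^-v_i\le\Lambda/(4H\alpha)$. The earlier intervals show that $v_i^-(y)\le2((b|y|)^\beta-1)$ for $|y|\ge10$. Hence, in $B_9$,
\[
M^+(v_i^-)\le C\Lambda\sum_{k\ge0}2^{-k\alpha}\big((20b\,2^k)^\beta-1\big)\le C\Lambda\frac{\beta\log b}{\alpha^2}\le\frac\Lambda{4H\alpha}.
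\]
Since $v_i^+=v_i+v_i^-$, the functions $w_i=2Hv_i^+$ are admissible. Their sum is $4H$ in $B_{10}$. By Proposition \ref{prop:meet}, one of them exceeds $1$ throughout $B_{1/H}=B_{10/b}$. So $u(B_{r_{j+1}}(x_0))$ lies in a subinterval of $I_j$ of relative length $1-\frac1{4H}\le b^{-\beta}$. This provides $I_{j+1}$.

Finally, if $r_{j+1}\le|x-x_0|<r_j$, then
\[
|u(x)-u(x_0)|\le2b^{-j\beta}\le2(b/r_0)^\beta|x-x_0|^\beta\le4|x-x_0|^\beta.\qedhere
\]
\end{proof}

\section{A Special Subsolution and Optimality}\label{sec:example}

Let $n\ge3$. The solution in Theorem \ref{thm:example} will be close to $|x|^\beta$ on one family of thin hourglass-shaped sets, and close to $-|x|^\beta$ on another. The first family lies near the $(x_1,x_3)$-plane and the second near the $(x_2,x_3)$-plane. They avoid each other because their necks alternate along the $x_3$-axis. The far part of each hourglass lies well inside larger ones of the same family. Heuristically, about $\theta^{-2}$ unlikely jumps are then needed to leave a family.

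\subsection{The Geometry}
Write $y=(x_2,x_4,\dots,x_n)$ and $\rho=10^{-3}$. Define
\begin{gather*}
\psi(x)=\frac{(x_3-1)^2}{\rho^2+x_1^2}+\frac{|y|^2}{\rho^2(40^2+x_1^2)},\qquad P=\{\psi\le1.01\},\qquad P_0=P\cap\{|x_1|\le250\},\\
\mathcal C=\{x\ne0:|x_3|\le1.01|x_1|,\ |y|\le1.02\rho|x_1|\},\\
\Gamma=\{\pm4^j:j\in\mathbb Z\},\qquad\mathcal Rx=2(x_2,x_1,x_3,\dots,x_n).
\end{gather*}
The set $P_0$ is compact. On $P$ we have $|x_3-1|\le1.005(\rho+|x_1|)$, and hence $|x|\ge1/2$.

\begin{lem}\label{lem:geometry}\leavevmode
\begin{enumerate}
\item[(a)] $gP\cap\mathcal R(g'P)=\emptyset$ for all $g,g'\in\Gamma$.
\item[(b)] $P\cap\{|x_1|\ge250\}\subset\mathcal C$. For each $x\in\mathcal C$ there is $g\in\Gamma$ with $|x_1|/8\le|g|\le|x_1|/2$ and $\psi(x/g)\le0.9$.
\item[(c)] For each $x\in P_0$ there is a unit vector $\xi\perp\nabla\psi(x)$ with the following property. Let $\omega\in\Sph$ satisfy $|\omega-\xi|\le c_2$, and put $\Psi_\omega(s)=\psi(x+s\omega)$. Then $|\omega_1|\ge c$ and $\|\Psi_\omega\|_{C^2(\R)}\le C$. If $\psi(x)\le1/2$, then $\Psi_\omega\le0.6$. If $\psi(x)\ge1/2$, then
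\begin{equation}\label{eq:line}
\Psi_\omega(s)-\psi(x)\le\begin{cases}s\,\nabla\psi(x)\cdot\omega-c_3s^2&\text{for }|s|\le1,\\-c_3&\text{for }|s|\ge1.\end{cases}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $\tilde g=2g'$ and $\bar g=\max\{|g|,|\tilde g|\}$. Since $|g/\tilde g|$ is an odd power of $2$, we have $|g-\tilde g|\ge\bar g/2$. A common point $x$ would satisfy
\begin{align*}
|x_2|&\le2\rho(40\bar g+|x_1|),&|x_3-g|&\le2(\rho\bar g+|x_1|),\\
|x_1|&\le2\rho(40\bar g+|x_2|),&|x_3-\tilde g|&\le2(\rho\bar g+|x_2|).
\end{align*}
The left column gives $|x_1|+|x_2|\le200\rho\bar g$. The right column then gives $|g-\tilde g|\le404\rho\bar g<\bar g/2$, a contradiction.

(b) The inclusion follows by bounding each term of $\psi$ by $1.01$. Given $x\in\mathcal C$, choose $g$ in the stated range with $gx_3\ge0$. Then $|x_3-g|\le0.885|x_1|$, and
\[
\psi(x/g)\le\frac{(x_3-g)^2}{x_1^2}+\frac{|y|^2}{40^2\rho^2g^2}\le0.885^2+\frac{1.02^2}{25}<0.9.
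\]

(c) Each term of $\psi$ is a multiple of a function $Q(x_1,z)=|z|^2/(a^2+x_1^2)$. Here $(z,a)$ is either $(x_3-1,\rho)$ or $(y,40)$. Direct expansion gives
\[
Q\Big(x_1+s,\ z+\frac{sx_1z}{a^2+x_1^2}\Big)=Q(x_1,z)\Big(1-\frac{a^2s^2}{(a^2+x_1^2)(a^2+(x_1+s)^2)}\Big).
\]
Move $x_3-1$ and $y$ simultaneously in this way, and let $\xi$ be the unit direction of the resulting line. By compactness of $P_0$, we have $|\xi_1|\ge c$ and
\[
\Psi_\xi(s)\le\psi(x)\big(1-c\min\{s^2,1\}\big).
\]
In particular $\nabla\psi(x)\cdot\xi=0$. For $\omega$ near $\xi$, the function $\Psi_\omega$ is a sum of two ratios of quadratic polynomials in $s$, whose denominators are at least $c(1+s^2)$. Hence
\[
\|\Psi_\omega\|_{C^2(\R)}\le C,\qquad\|\Psi_\omega-\Psi_\xi\|_{C^2(\R)}\le C|\omega-\xi|.
\]
Also, $\Psi_\omega-\Psi_\xi$ vanishes at $0$ and has derivative $\nabla\psi(x)\cdot\omega$ there. All the claims follow if $c_2$ is small.
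\end{proof}

\subsection{The Subsolution}
For subsets of $\Sph$, we let $|\cdot|$ denote normalized surface measure. Given orthogonal unit vectors $\xi,\nu$, and $0<\eta\le c_2$, consider the wedge
\[
W(\eta)=\{\omega\in\Sph:\min\{|\omega-\xi|,|\omega+\xi|\}\le c_2,\ |\omega\cdot\nu|\le\eta\}.
\]
It satisfies $c\eta\le|W(\eta)|\le C\eta$. If $\A=\A_{sec}$, then $\theta$ still denotes the aperture. If $\A=\A_\mu$, we \emph{define} $\theta=C_5\mu$, with $C_5$ so large that $|W(\theta)|\ge\mu$. In both cases set
\[
q=c_4\ell_{1/3},\qquad p=q\theta^{-2},\qquad\beta=e^{-p/10}.
\]
The small constant $c_4$ is fixed in the proof of Lemma \ref{lem:sub}, and $\mu_0$ is chosen afterwards. By \eqref{eq:kappa}, a small $\mu_0$ makes $\theta$ small, $q\ge1$, $p$ large, and $\beta/\alpha^2$ as small as we wish. The number $\beta$ satisfies the bound claimed in Theorem \ref{thm:example}.

Let $\chi(s)=\min\{(s/750)^2,1\}$. For $|s|\le250$, we have $\delta_t^2\chi(s)\ge c\min\{t^2,1\}$. Define
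\begin{gather*}
f=e^{p(\psi-1)},\qquad U(x)=1+\beta\chi(x_1)-f(x),\\
v(x)=\max\Big(\{-2|x|^\beta\}\cup\{|g|^\beta U(x/g):g\in\Gamma,\ x\in gP_0\}\Big).
\end{gather*}

\begin{lem}\label{lem:v}
We have $|v|\le2|x|^\beta$ and $[v]_{C^\beta(\R^n)}<\infty$. Moreover, $v\ge\frac12|x_1|^\beta$ on $\mathcal C$, and $v\ge U$ on $P$.
\end{lem}

\begin{proof}
The first bound holds because $U\le1+\beta$, and $|g|\le2|x|$ on $gP_0$. For $x\in\mathcal C$, Lemma \ref{lem:geometry}(b) provides $g$ such that $x$ is interior to $gP_0$ and
\[
v(x)\ge|g|^\beta U(x/g)\ge(|x_1|/8)^\beta(1-\beta)\ge\tfrac12|x_1|^\beta.
\]
If $x\in P$ and $|x_1|\ge250$, then
\[
(|x_1|/8)^\beta(1-\beta)\ge(1+3\beta)(1-\beta)>1+\beta\ge U(x).
\]
Thus $v\ge U$ on all of $P$, with strict inequality where $|x_1|\geq250$.

On the rest of $\partial P_0$ we have $\psi=1.01$, and so $U\le2-e^{p/100}<-2|x|^\beta$. Since $v(gx)=|g|^\beta v(x)$ for $g\in\Gamma$, it follows that the maximum defining $v(x)$ is never attained by a $g$ with $x\in\partial(gP_0)$. Away from the origin, $v$ is therefore locally a maximum of finitely many smooth functions. So it is locally Lipschitz there, and scaling gives the H\"older bound.
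\end{proof}

\begin{lem}\label{lem:sub}
Let $x\ne0$. Suppose $\Phi\ge v$ in $\R^n$, $\Phi(x)=v(x)$, $\Phi$ is $C^2$ near $x$, and $\Phi=O(1+|\cdot|^\beta)$. Then $M^+\Phi(x)\ge0$.
\end{lem}

\begin{proof}
\emph{Case 1: $v(x)=-2|x|^\beta$.} By scaling, it is enough to compute at $|x|=1$. We will use only that $\Phi\ge-2\phi$ everywhere and $\Phi\ge0$ on $\mathcal C$, where $\phi=|\cdot|^\beta$. We have
\[
\delta_h^2\phi(x)\le C\beta|h|^2\quad(|h|\le1/2),\qquad\delta_h^2\phi(x)\le2\beta(1+|h|)^\beta\log(1+|h|)\quad(h\in\R^n).
\]
Let $V$ be the double cone with axis $x$ and half-angle $\pi/6$. The Hessian of $\phi$ shows that $\delta^2_h\phi(x)\le-c\beta|h|^2$ for $h\in V$, $|h|\le c$. The kernel $K=\lambda\one_VK_0$ belongs to $\A$. For $\alpha\ge1$ it satisfies
\[
L_K\phi(x)\le\lambda\beta\big(-c+C(2-\alpha)\big).
\]
So there is $c_5$ such that $L_K\Phi(x)\ge-2L_K\phi(x)\ge0$ whenever $2-\alpha\le c_5$.

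If $2-\alpha>c_5$, take $K=\lambda K_0$. The function $\Phi+2\phi$ is nonnegative, vanishes at $x$, and is at least $2$ on $\mathcal C\cap(B_3\setminus B_2)$. Therefore
\[
L_K\Phi(x)\ge c\lambda(2-\alpha)-2L_K\phi(x)\ge\lambda\big(cc_5-C\beta/\alpha^2\big)\ge0.
\]

\emph{Case 2: $v(x)>-2|x|^\beta$.} After scaling by an element of $\Gamma$, we have $x\in P_0$ and $v(x)=U(x)$. Then $f(x)\le C$, and so $\psi(x)\le1.005$. Take $\xi$ from Lemma \ref{lem:geometry}(c), and a unit vector $\nu\perp\xi$ with $\nabla\psi(x)\in\R\nu$. Let $G_1=W(c_6p^{-1/2})$ with $c_6$ small, and put
\[
(G_0,\Lambda_1)=\begin{cases}(V_\xi\cap\Sph,\ \Lambda)&\text{if }\A=\A_{sec},\\
(W(\theta),\ \Lambda/(2|G_1|))&\text{if }\A=\A_\mu.\end{cases}
\]
The kernel
\[
K(h)=k(h/|h|)K_0(h),\qquad k=\max\{\lambda\one_{G_0},\Lambda_1\one_{G_1}\},
\]
belongs to $\A$, and $k$ is supported in $W(\theta)$. The masses $m_0=\lambda|G_0|$ and $m_1=\Lambda_1|G_1|$ satisfy
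\begin{equation}\label{eq:masses}
\alpha m_0/m_1\le C\sqrt{q/\kappa}.
\end{equation}
Indeed, for $\A_\mu$ the left side is at most $C/\kappa$. For $\A_{sec}$ it is at most $C\sqrt q\,\alpha\lambda\mu/(\Lambda\theta)$, and $\theta\ge c\sqrt\mu$ because $n\ge3$.

For $\omega\in W(\theta)$, the number $a=\nabla\psi(x)\cdot\omega$ satisfies $|a|\le C\theta$. Lemma \ref{lem:geometry}(c) then shows that $\psi\le1.005+C\theta^2\le1.01$ on the whole line $x+\R\omega$. Thus $\Phi\ge v\ge U$ on these lines. Consequently
\[
L_K\Phi(x)\ge\int_{\Sph}k(\omega)I(\omega)\,d\omega,\qquad I(\omega)=(2-\alpha)\int_0^\infty\delta^2_{s\omega}U(x)\,\frac{ds}{s^{1+\alpha}}.
\]

If $\psi(x)\le1/2$, then for $\omega\in W(\theta)$,
\[
\delta^2_{s\omega}U(x)\ge\big(c\beta-Cp^2e^{-0.4p}\big)\min\{s^2,1\}\ge0,
\]
and we are done. Suppose $\psi(x)>1/2$. We discard the nonnegative contribution of $\chi$. By \eqref{eq:line},
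\begin{equation}\label{eq:cosh}
\frac{\delta^2_{s\omega}f(x)}{f(x)}\le\begin{cases}2\cosh(pas)e^{-c_3ps^2}-2&\text{for }0<s\le1,\\-1&\text{for }s\ge1.\end{cases}
\end{equation}

For $\omega\in G_1$, the choice of $c_6$ ensures $pa^2\le c_3$. Since $\cosh t\le e^{t^2/2}$, the right side of \eqref{eq:cosh} is at most $-c\min\{ps^2,1\}$. Hence
\[
I(\omega)\ge\frac c\alpha f(x)p^{\alpha/2}\qquad(\omega\in G_1).
\]

For $\omega\in G_0$, put $s_1=1/(p\theta)=\theta/q$. The right side of \eqref{eq:cosh} is at most $C(s/s_1)^2$ for $s\le s_1$. It is at most $2e^{Cq}$ for all $s$, and it is nonpositive for $s\ge C\theta$. Since $s_1^{-\alpha}=(pq)^{\alpha/2}\le qp^{\alpha/2}$, integration gives
\[
I(\omega)\ge-Cf(x)p^{\alpha/2}\big(q+(2-\alpha)e^{Cq}\big)\qquad(\omega\in G_0).
\]

Use the first bound on $G_1$ and the second on $G_0\setminus G_1$. In view of \eqref{eq:masses}, we obtain $\int kI\ge0$ provided
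\begin{equation}\label{eq:condition}
\sqrt{q/\kappa}\,\big(q+(2-\alpha)e^{Cq}\big)\le c.
\end{equation}
The constants here do not depend on $c_4$. For small $c_4$ we have
\[
(2-\alpha)e^{Cq}\le(2-\alpha)e^{\ell/4}\le2\kappa^{1/4}.
\]
Since $q\le c_4\kappa^{1/3}$, the left side of \eqref{eq:condition} is at most $c_4^{3/2}+2c_4^{1/2}$. So \eqref{eq:condition} holds once $c_4$ is small.
\end{proof}

\subsection{Conclusion}
It remains to fit a solution between $v$ and a reflected copy of $-v$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Put $\bar v=-2^\beta v\circ\mathcal R^{-1}$, so that $|\bar v|\le2|x|^\beta$. By Lemma \ref{lem:geometry}(a), at each point either $v=-2|x|^\beta$ or $\bar v=2|x|^\beta$. Hence $v\le\bar v$. By the invariance of $\A$, Lemma \ref{lem:sub} holds for $\bar v$ and $M^-$ with the inequalities reversed.

We solve a double obstacle problem. Let $J_j$ be the probability density proportional to $K_0\one_{\{|h|>1/j\}}$, and consider the map
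\[
\mathcal T_jw=\max\{v,\min\{\bar v,J_j*w\}\}.
\]
It is monotone. It preserves the set of functions $w$ with $v\le w\le\bar v$ and $[w]_{C^\beta}\le\max\{[v]_{C^\beta},[\bar v]_{C^\beta}\}$. The iterates of $v$ therefore increase to a fixed point $u_j$ in this set. A subsequence of $(u_j)$ converges locally uniformly to a continuous function $u$ with $v\le u\le\bar v$.

We claim that $L_{K_0}u\ge0$ in $\{u>v\}$ in the viscosity sense. Let $\varphi$ touch $u$ from above at a point $x$ of this set, in $\overline{B_r(x)}$. We may assume the contact is strict. Maximum points $x_j$ of $u_j-\varphi$ in this ball converge to $x$. For large $j$ we have $u_j(x_j)>v(x_j)$, and hence $u_j(x_j)\le J_j*u_j(x_j)$. This gives
\[
\int_{1/j<|h|<r/2}\delta_h^2\varphi(x_j)K_0(h)\,dh+\int_{|h|\ge r/2}\delta_h^2u_j(x_j)K_0(h)\,dh\ge0.
\]
Since $|u_j|\le2|\cdot|^\beta$ and $\beta<\alpha$, dominated convergence proves the claim. In the same way, $L_{K_0}u\le0$ in $\{u<\bar v\}$.

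As $\lambda K_0\in\A$, we have $M^+u\ge0$ in $\{u>v\}$. At a point $x\ne0$ with $u(x)=v(x)$, the same inequality follows from Lemma \ref{lem:sub}. Likewise $M^-u\le0$ away from the origin. Finally, Lemma \ref{lem:v} gives
\[
|u(x)|\le2|x|^\beta,\qquad u(se_1)\ge\tfrac12s^\beta,\qquad u(se_2)\le-\tfrac12s^\beta\qquad(s>0).
\]
So no $C^2$ function touches $u$ at the origin from either side, and both inequalities hold in all of $\R^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} R.~F. Bass and D.~A. Levin. Harnack inequalities for jump processes. \emph{Potential Anal.}, 17:375--388, 2002.

\bibitem{BCF} C.~Bjorland, L.~Caffarelli, and A.~Figalli. Non-local gradient dependent operators. \emph{Adv. Math.}, 230:1859--1894, 2012.

\bibitem{BKS} K.-U. Bux, M.~Kassmann, and T.~Schulze. Quadratic forms and Sobolev spaces of fractional order. \emph{Proc. Lond. Math. Soc.}, 119:841--866, 2019.

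\bibitem{Cab} X.~Cabr\'e. Nondivergent elliptic equations on manifolds with nonnegative curvature. \emph{Comm. Pure Appl. Math.}, 50:623--665, 1997.

\bibitem{CS} L.~Caffarelli and L.~Silvestre. Regularity theory for fully nonlinear integro-differential equations. \emph{Comm. Pure Appl. Math.}, 62:597--638, 2009.

\bibitem{G} A.~Guerra. On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory. arXiv:2606.28244, 2026.

\bibitem{KM1} M.~Kassmann and A.~Mimica. Analysis of jump processes with nondegenerate jumping kernels. \emph{Stochastic Process. Appl.}, 123:629--650, 2013.

\bibitem{KM2} M.~Kassmann and A.~Mimica. Intrinsic scaling properties for nonlocal operators. \emph{J. Eur. Math. Soc.}, 19:983--1011, 2017.

\bibitem{KRS} M.~Kassmann, M.~Rang, and R.~W. Schwab. H\"older regularity for integro-differential equations with nonlinear directional dependence. arXiv:1306.0082, 2013.

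\bibitem{KSS} M.~Kim, L.~Schleef, and R.~W. Schwab. Partial H\"older regularity for fully nonlinear nonlocal parabolic equations with integrable kernels. arXiv:2601.15096, 2026.

\bibitem{Mac} A.~M. Macbeath. A theorem on non-homogeneous lattices. \emph{Ann. of Math. (2)}, 56:269--293, 1952.

\bibitem{M} C.~Mooney. A proof of the Krylov-Safonov theorem without localization. \emph{Comm. Partial Differential Equations}, 44:681--690, 2019.

\bibitem{Saf} M.~V. Safonov. Unimprovability of estimates of H\"older constants for solutions of linear elliptic equations with measurable coefficients. \emph{Mat. Sb.}, 132:275--288, 1987.

\bibitem{Sav} O.~Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations}, 32:557--578, 2007.

\bibitem{SS} R.~W. Schwab and L.~Silvestre. Regularity for parabolic integro-differential equations with very irregular kernels. \emph{Anal. PDE}, 9:727--772, 2016.

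\bibitem{S} L.~Silvestre. H\"older estimates for solutions of integro-differential equations like the fractional Laplace. \emph{Indiana Univ. Math. J.}, 55:1155--1174, 2006.

\end{thebibliography}
\end{document}
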